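# A Converse to Debiased Machine Learning via Feature Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debiased machine learning is justified by a condition on the product of two estimation errors. That condition is known not to be necessary. We give a necessary and sufficient replacement that applies to each regression class separately. The error in estimating the regression is replaced by its distance to the span of $n$ learned features. Suppose the regressor distribution is known and the Riesz representer is known up to an error $n^{-\kappa}$, with $1/4\le\kappa<1/2$. Then linear functionals are estimable at rate $n^{-1/2+o(1)}$ if and only if features can be learned with error $n^{\kappa-1/2+o(1)}$. The main result is necessity: the existence of any such estimator implies the existence of a feature learner. The regression class need not be smooth, sparse or convex, and may be an approximation class of deep neural nets. We also show that feature learning at an exponent above $1/4$ gives root-$n$ inference for all smooth integral functionals of several regressions.

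## 1. Introduction

Treatment effects, policy effects and conditional covariances are functionals of a regression $\gamma_0$. Debiased machine learning estimates them from a learner of $\gamma_0$ and a learner of a Riesz representer $\alpha_0$. Chernozhukov, Newey, Quintas-Martínez and Syrgkanis (2021, CNQS) made this automatic through Riesz regression. Their inference theorem requires
$$\sqrt n\,\|\hat\gamma-\gamma_0\|\,\|\hat\alpha-\alpha_0\|\to_p0. \tag{1.1}$$

Condition (1.1) cannot be improved when the two error bounds are all that is known (Balakrishnan, Kennedy and Wasserman 2023; Jin and Syrgkanis 2024). It can be improved under smoothness (Robins et al. 2008, 2009, 2017), approximate sparsity (Bradic et al. 2019), or smoothness of certain auxiliary regressions (Bonvini et al. 2024). Gu et al. (2026), Gu (2026) and Hu and Simchi-Levi (2026) obtain sharp rates in terms of the approximation error and critical radius of a learner. All of these lower bounds concern a particular class, or the worst class with a given complexity. They do not say what is possible for an arbitrary given class.

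This paper answers that question when the information about $\alpha_0$ is an error bound, such as Riesz regression supplies. We attach to a regression class $\Gamma$ an exponent $\tau(\Gamma)$. It is the best rate at which $n$ observations can produce $n$ features whose span is close to $\gamma_0$. The coefficients on those features need not be learned. For Hölder functions of order $s$ in dimension $d$ this exponent is $s/d$, while the estimation exponent is $s/(2s+d)$.

Our main contribution is a converse. If $\alpha_0$ is known to within $n^{-\kappa}$ and any estimator is root-$n$ consistent, then $\tau(\Gamma)\ge\min\{1/4,\,1/2-\kappa\}$. A second-order correction on learned features gives the matching positive result for $\kappa\ge1/4$. In that range the product rule is exact once estimation is replaced by feature learning. No higher-order, targeted or Bayesian method can move the threshold.

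A second contribution concerns nonlinear functionals, for which CNQS require $\|\hat\gamma-\gamma_0\|=o_p(n^{-1/4})$. We show that $\tau(\Gamma)>1/4$ suffices, with no condition on the leverage of the features. Combined with the converse, this shows that near root-$n$ estimability in one bilinear problem implies it for every smooth integral functional.

The estimator in Section 2 is the second-order estimator of Robins et al. (2008). Chernozhukov and Shi (2026) propose using it with a learned dictionary and derive its bias, and arXiv:2612.28523 treats nonlinear functionals in that spirit. Our converse shows that this approach loses nothing at the root-$n$ threshold. Section 3 uses Taylor expansions with independent copies of a learner, as in Koltchinskii and Li (2023).

The proof of the converse builds on several ideas from other fields.

- We condition a prior until it satisfies a strong data processing inequality (Ahlswede and Gács 1976). This is related to the pinning arguments of Raghavendra and Tan (2012) and the decompositions of Eldan (2020). Here the conditioning variable must be computable from data, which we arrange by reverse hypercontractivity (Mossel, Oleszkiewicz and Sen 2013; Liu, van Handel and Verdú 2020).
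- We use the cumulant expansion of Barbour (1986), and bound its remainder by iterating a Poincaré inequality, as in Adamczak and Wolff (2015). Schramm and Wein (2022) use cumulants in a related way for low-degree estimators.
- We use moment matching (Lepski, Nemirovski and Spokoiny 1999) and ridge leverage scores (Alaoui and Mahoney 2015).

Section 2 treats linear functionals and states the converse. Section 3 treats nonlinear functionals. The Appendix contains the proofs.

## 2. Linear Effects of a Regression

### 2.1 Parameters and regression classes

We observe i.i.d. copies of $W$, which contains an outcome $Y\in[-1,1]$ and regressors $X$ with law $\mu$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$, and $d(g,\mathcal B)$ for the distance from $g$ to a subspace $\mathcal B$. Let $\gamma_0(x)=\mathbb E[Y\mid X=x]$. The parameter is
$$\theta_0=\mathbb E[m(W,\gamma_0)]=\langle\alpha_0,\gamma_0\rangle ,$$
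where $m$ is linear in its second argument and $\alpha_0$ is its Riesz representer.

**Example 1 (Conditional covariance).** Let $m(W,g)=Ag(X)$ with $|A|\le1$. Then $\alpha_0=\mathbb E[A\mid X]$, and $\mathbb E[AY]-\theta_0$ is the expected conditional covariance of $A$ and $Y$.

**Example 2 (Policy and treatment effects).** Let $m(W,g)=g(X^*)$, where $X^*$ comes from a target population. Then $\alpha_0$ is a density ratio. A counterfactual mean has this form, with $\mu$ the covariate law in one treatment arm.

Let $\mathcal D$ be a family of regressor distributions that is closed under conditioning on events of positive probability. It could be all distributions, or all conditional versions of one distribution.

**Assumption 1.** (i) The functions in $\Gamma$ are bounded by one, and $t\Gamma\subset\Gamma$ for $|t|\le1$. (ii) $c(\Gamma+\Gamma)\subset\Gamma$ for some $c>0$. (iii) $\Gamma$ is totally bounded in $L^2(\mu)$ for each $\mu\in\mathcal D$.

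Parts (i) and (ii) hold for the unit ball of any quasi-norm that dominates the supremum norm. In particular, let $\mathcal G_k$ be increasing sieves that are closed under scalar multiplication and satisfy $\mathcal G_k+\mathcal G_k\subset\mathcal G_{Ck}$. Neural nets, tree ensembles and sparse linear models are examples. Then (i) and (ii) hold for the functions that are bounded by one and lie within uniform distance $k^{-s}$ of $\mathcal G_k$ for every $k$.

**Assumption 2.** The law $\mu\in\mathcal D$ is known and $\gamma_0\in\Gamma$. For all $g$, $\mathbb E[m(W,g)^2]\le M\|g\|^2$. A function $\tilde\alpha$ is given with $\|\tilde\alpha-\alpha_0\|\le n^{-\kappa}$. Both $\tilde\alpha$ and $\alpha_0$ are bounded by $M$.

The function $\tilde\alpha$ could be a Riesz regression fitted on a separate sample.

### 2.2 Estimation with learned features

A *feature learner* takes $\mu$ and $n$ observations on $(Y,X)$ and returns, possibly at random, a subspace $\hat{\mathcal B}\subset L^2(\mu)$ of dimension at most $n$. Define $\tau(\Gamma)$ as the supremum of the $\tau\ge0$ for which some feature learner satisfies
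$$\sup_{\mu\in\mathcal D,\ \gamma_0\in\Gamma}\Pr\{d(\gamma_0,\hat{\mathcal B})>n^{-\tau}\}\to0 .$$
The supremum also covers all conditional laws of $Y$ with mean $\gamma_0$. By Assumption 1(iii) we may take a learner to have finitely many possible outputs for each $n$ and $\mu$, so no questions of measurability arise.

A regression estimator is a feature learner with one feature. A fixed series basis is a feature learner that ignores the data. Thus $\tau(\Gamma)$ is at least as large as both the estimation exponent and the linear approximation exponent of $\Gamma$.

For a small $\eta>0$, the estimator is as follows.

1. Learn features from $\lfloor n^{1-2\eta}\rfloor$ observations.
2. On $\lfloor n^{1-\eta}\rfloor$ further observations, estimate the coefficients of $\gamma_0$ in an orthonormal basis of their span by sample means. Truncate the resulting function to $[-1,1]$ and call it $\tilde\gamma$.
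3. Add $\tilde\gamma$ to the features. Let $b$ be an orthonormal basis of the enlarged span $\mathcal B$.
4. On the remaining $n'$ observations compute
$$\hat\theta=\frac1{n'}\sum_i\big[m(W_i,\tilde\gamma)+\tilde\alpha(X_i)\{Y_i-\tilde\gamma(X_i)\}\big]+\frac1{n'(n'-1)}\sum_{i\ne j}u_i^\top v_j,$$
where $u_i=m(W_i,b)-\tilde\alpha(X_i)b(X_i)$ and $v_j=b(X_j)\{Y_j-\tilde\gamma(X_j)\}$.

Like Riesz regression, this uses only $m$ and needs no formula for $\alpha_0$. Let $\psi(W)=m(W,\gamma_0)-\theta_0+\alpha_0(X)\{Y-\gamma_0(X)\}$.

**Theorem 2.1.** *Let Assumptions 1 and 2 hold, with $\kappa>0$ and $0<\tau<\tau(\Gamma)$. For a suitable feature learner and $\eta$, uniformly over the model,*
$$\hat\theta-\theta_0=\frac1n\sum_{i=1}^n\psi(W_i)+O_p(n^{-\tau-\kappa})+o_p(n^{-1/2}).$$

When $\tau(\Gamma)+\kappa>1/2$, the estimator therefore has the usual normal limit.

### 2.3 Feature learning is necessary

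The lower bound already holds in a small submodel of Example 1. Let $\mathcal P_n(\mu)$ consist of the laws with $X\sim\mu$ and
$$\Pr(Y=y,A=a\mid X)=\tfrac14\{1+y\gamma_0(X)+a\alpha_0(X)\},\qquad y,a\in\{-1,1\},$$
where
$$\gamma_0\in\Gamma,\qquad\|\alpha_0\|\le n^{-\kappa},\qquad \int\alpha_0\,d\mu=0,\qquad|\gamma_0|+|\alpha_0|\le\tfrac12 .$$
Assumption 2 holds here with $\tilde\alpha=0$.

**Theorem 2.2.** *Let Assumption 1 hold and let $0\le\kappa<1/2$. If $\tau(\Gamma)<\min\{1/4,\,1/2-\kappa\}$, then for some $\epsilon>0$,*
$$\limsup_{n\to\infty}\ \sup_{\mu\in\mathcal D}\ \inf_{\hat\theta}\ \sup_{P\in\mathcal P_n(\mu)}P\{|\hat\theta-\theta_0|>n^{-1/2+\epsilon}\}\ge\tfrac13 .$$
*The infimum is over all estimators, including those that use $\mu$ and $\Gamma$.*

The two theorems give the following characterization.

**Corollary 2.3.** *Let Assumption 1 hold and let $1/4\le\kappa<1/2$. The following are equivalent.*

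*(a) For every $\epsilon>0$, every functional satisfying Assumption 2 is uniformly estimable with error $O_p(n^{-1/2+\epsilon})$.*

*(b) The same is true of the functional in Example 1, over $\mathcal P_n(\mu)$ and $\mu\in\mathcal D$.*

*(c) $\tau(\Gamma)+\kappa\ge1/2$.*

The lower bound also applies to treatment effects. Let $D$ be a binary treatment with covariates $Z$ and propensity score $e_0$.

**Corollary 2.4.** *Theorem 2.2 holds for the average treatment effect in the model where $Z\mid D=1$ has law $\mu$, $\mathbb E[Y\mid D=1,Z=\cdot]\in\Gamma$, $Y=0$ when $D=0$, $e_0\in[1/3,2/3]$ and $\|1/e_0-2\|\le n^{-\kappa}$.*

**Example 3 (Shattering).** Let $\mathcal D$ contain all distributions. Suppose that for each $n$ there are $3n$ points on which $\Gamma$ contains every pattern of values $\pm cn^{-s}$. Take $\mu$ uniform on those points and the signs uniformly random. At least $2n$ signs are unobserved, and a subspace has dimension at most $n$. Hence $\mathbb E\,d(\gamma_0,\hat{\mathcal B})^2\ge c^2n^{-2s}/3$, while the squared distance never exceeds $c^2n^{-2s}$. So $\tau(\Gamma)\le s$. For a Hölder ball of order $s$ on $[0,1]^d$, this bound and piecewise polynomial approximation give $\tau(\Gamma)=s/d$. At $\kappa=1/4$ we recover the familiar threshold $s=d/4$.

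The proof of Theorem 2.2 has three parts.

1. Starting from any prior on $\Gamma$, we compute a statistic after which the data say little about any single function of $\gamma_0$. The conditional prior then satisfies a Poincaré inequality.
2. Under such a prior, the mean of any estimator responds to the prior only through finitely many cumulants, up to a negligible error.
3. Linear combinations of independent draws let us vary the cross-covariance of $\gamma_0$ and $\alpha_0$ while fixing all the other cumulants. A root-$n$ estimator can track this variation only if the prior is concentrated near a subspace of dimension about $n$.

The minimax theorem then produces a feature learner.

**Remark 2.5.** Several limits of these results should be noted.

- Knowledge of $\mu$ strengthens the lower bound, but the upper bounds use it. It approximates a setting with abundant unlabeled data.
- The results concern exponents and are uniform over $\mathcal D$.
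- The feature learner obtained in the proof need not be computationally efficient.
- For $\kappa<1/4$ we prove that $\tau(\Gamma)\ge1/4$ is necessary, but do not claim that the product rule is. In that range Gu et al. (2026) show that a regression rate $o(n^{-1/4})$ can suffice.
- We do not characterize models in which $\alpha_0$ is also known to lie exactly in a structured class.

## 3. Nonlinear Effects of Several Regressions

Now let $Y\in[-1,1]^J$, and suppose that each coordinate of $\gamma_0=\mathbb E[Y\mid X]$ lies in $\Gamma$. Consider
$$\theta_0=\mathbb E[\Phi(\gamma_0(X))],$$
where $\Phi$ is infinitely differentiable with compact support in $\mathbb R^J$. A function that is smooth near a compact set containing the range of $\gamma_0$ can be modified to have this form.

**Example 4 (Probabilities, odds and log-odds).** Let $X$ be covariates and let $Y$ list the indicators of the four combinations of a binary treatment and a binary outcome. Suppose their conditional probabilities lie in $\Gamma$ and are bounded away from zero. Then the average treatment effects on the outcome probability, the odds and the log-odds all have this form. These are the three estimands in the application of CNQS.

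Let $\Xi(u,y)=\Phi(u)+\nabla\Phi(u)^\top(y-u)$ be the orthogonal score.

**Theorem 3.1.** *Let Assumption 1 hold, let $\mu\in\mathcal D$ be known, and let $0<\tau<\min\{\tau(\Gamma),1/2\}$. There is an estimator such that, uniformly over the model,*
$$\hat\theta=\frac1n\sum_{i=1}^n\Xi(\gamma_0(X_i),Y_i)+O_p(n^{-2\tau})+o_p(n^{-1/2}).$$

Thus $\tau(\Gamma)>1/4$ gives root-$n$ asymptotic normality. Together with Theorem 2.2, this yields the following.

**Corollary 3.2.** *Let Assumption 1 hold. If statement (b) of Corollary 2.3 holds with $\kappa=1/4$, then every functional of this section is estimable with error $O_p(n^{-1/2+\epsilon})$, for every $\epsilon>0$.*

## Appendix: Proofs

Throughout, $n$ is large, and $C$ denotes constants that do not depend on $n$, $\mu$ or any prior. Tensors carry the Hilbert–Schmidt norm. The variance of a vector is its mean squared deviation.

### Proof of Theorem 2.1

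Choose $\eta$ with $\tau/(1-2\eta)<\tau(\Gamma)$. With probability tending to one, $d(\gamma_0,\mathcal B)\le Cn^{-\tau}$. The coefficient estimates in step 2 have total variance at most $Cn^{-\eta}$, so $\|\tilde\gamma-\gamma_0\|\to_p0$.

Condition on steps 1–3, and let $\Pi$ be the projection on $\mathcal B$. The first average in $\hat\theta$ has mean $\theta_0-\langle\alpha_0-\tilde\alpha,\gamma_0-\tilde\gamma\rangle$. The second has mean $\langle\alpha_0-\tilde\alpha,\Pi(\gamma_0-\tilde\gamma)\rangle$. Since $\tilde\gamma\in\mathcal B$, the bias is at most $n^{-\kappa}d(\gamma_0,\mathcal B)$.

The second moment matrices of $u_i$ and $v_j$ have bounded operator norm. By the Hoeffding decomposition, the second average has variance at most
$$C\big(\|\tilde\alpha-\alpha_0\|^2+\|\tilde\gamma-\gamma_0\|^2\big)/n+C\dim(\mathcal B)/n^2=o_p(1/n).$$
The summands of the first average converge in mean square to $\psi+\theta_0$. Finally $n'/n\to1$. ∎

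### Preliminaries for Theorem 2.2

Fix $\eta\in(0,1/20)$ and set
$$q=\lceil1/\eta\rceil,\qquad B=6q+10,\qquad p=\lceil2B/\eta\rceil,\qquad L=\lceil(4p+4)/\eta\rceil,$$
$$k=n^{1+3\eta},\qquad\Lambda=n^{1+5\eta},\qquad N=\lceil n^{1+8\eta}\rceil,\qquad N_0=N/(16^Le).$$
Then $n^{1+7\eta}\le N_0\le N\le n^2$. Fix $\mu$ and a finite set $\mathcal F\subset\Gamma$. In this part $f\in\mathcal F$ is the regression and $\pi$ is a prior on $\mathcal F$.

A *block of level $i$*, written $O_i$, consists of $N$ i.i.d. pairs $(X,Y)$ with $X\sim\mu$, $Y\in\{-1,1\}$ and $\mathbb E[Y\mid X]=4^{-i}f(X)$. It can be generated from $N$ observations by randomizing the outcomes. Write $\mathbb E_f$ for expectation given $f$.

Let $P_0$ be the law of one pair when $f=0$. Level $i+1$ is obtained from level $i$ by replacing each pair, with probability $3/4$, by a draw from $P_0$. Let $\mathsf T$ be the corresponding Markov operator.

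**Lemma A.1.** *For positive bounded $h$, $\ \mathbb E_f\log\mathsf Th(O_i)\ge2\log\mathbb E_f\sqrt{h(O_{i+1})}$.*

*Proof.* First consider one pair. Its law $P$ at level $i$ satisfies $P\le2P_0$, so its law at level $i+1$ is $P'=\frac14P+\frac34P_0\ge\frac58P$. Normalize $P_0h=1$ and put $g=\mathsf Th=(h+3)/4$. Then
$$2\log P'\sqrt h\le P'\{h-1-(\sqrt h-1)^2\}\le P\{g-1-\tfrac58(\sqrt h-1)^2\}.$$
The right side is at most $P\log g$, because
$$g-1-\log g\le\frac{(g-1)^2}g=(\sqrt h-1)^2\,\frac{(\sqrt h+1)^2}{4(h+3)}\le\tfrac13(\sqrt h-1)^2 .$$

For $N$ pairs, apply this to the first pair. The map $h\mapsto(P'\sqrt h)^2$ is concave, so Jensen's inequality moves it inside the averaging over the other pairs. Induction on $N$ completes the proof. ∎

Let $I$ denote mutual information. Put $K=32L$ and $\beta_i=1/16+2i/K$, so that $\beta_L=1/8$. Define
$$\mathcal V_i(\pi)=\sup_S\{I(S;O_i)-\beta_iI(S;f)\}.$$
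The supremum is over finite-valued $S$ that are independent of $O_i$ given $f$. By quantization, allowing general $S$ does not change it. We have $0\le\mathcal V_i\le N$. Call $\pi$ *stable* if $\mathcal V_L(\pi)\le N^{-2p}$. Write $\pi_S$ for the conditional law of $f$ given $S$.

**Lemma A.2.** *For every $\pi$ there is a finite-valued randomized statistic $S^*$ of at most $n^{1+10\eta}$ observations such that $\pi_{S^*}$ is stable with probability at least $1-1/N$.*

*Proof.* We first construct a statistic $S'$ of $K$ blocks such that
$$\mathbb E\,\mathcal V_i(\pi_{S'})\le\mathcal V_i(\pi)-\tfrac12\mathcal V_{i+1}(\pi). \tag{A.1}$$

Choose $S$ attaining at least half of $\mathcal V_{i+1}(\pi)$. Observe blocks $O=(O^1,\dots,O^K)$ of level $i+1$, and draw $S'$ from the conditional law of $S$ given $O$. Then $(S',O)$ has the law of $(S,O)$, and $S'$ is independent of $f$ given $O$. Hence
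$$I(S';f)+I(S';O\mid f)=I(S';O)\le I(S;f). \tag{A.2}$$

Let $h_s$ be the density of $O_{i+1}$ given $S=s$ with respect to its marginal law. Then $\mathbb E\log h_{S'}(O^j)=I(S;O_{i+1})$ for each $j$. Apply the Donsker–Varadhan inequality to $\frac12\sum_j\log h_{S'}(O^j)$, conditionally on $(S',f)$. This gives
$$\tfrac K2I(S;O_{i+1})\le I(S';O\mid f)+K\,\mathbb E\Big[\log\mathbb E_f\sqrt{h_s(O_{i+1})}\,\Big|_{s=S'}\Big].$$

Now let $O_i$ be a fresh block. Each $\mathsf Th_s$ has mean one under the marginal law of $O_i$. The same inequality, followed by Lemma A.1 and (A.2), gives
$$I(S';O_i)\ge\mathbb E\log\mathsf Th_{S'}(O_i)\ge I(S;O_{i+1})-\tfrac2KI(S;f).$$
Using (A.2) again, $I(S';O_i)-\beta_iI(S';f)\ge\frac12\mathcal V_{i+1}(\pi)$. The chain rule for mutual information gives
$$\mathcal V_i(\pi)\ge I(S';O_i)-\beta_iI(S';f)+\mathbb E\,\mathcal V_i(\pi_{S'}).$$
This proves (A.1).

Repeat this step $r_0=\lceil2n^\eta\rceil$ times, each time with fresh data and the current conditional prior. Summing (A.1) shows that, after some deterministic number of steps, the expectation of $\mathcal V_{i+1}$ is at most $n^{-\eta}$ times the initial expectation of $\mathcal V_i$. Stop there and pass to the next level. Let $S^*$ collect all the statistics drawn.

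After $L$ levels, $\mathbb E\,\mathcal V_L(\pi_{S^*})\le n^{-\eta L}N\le N^{-2p-1}$. At most $Lr_0KN\le n^{1+10\eta}$ observations are used. Markov's inequality completes the proof. ∎

For a Hilbert-valued polynomial $F$ of degree at most $N$ on the span of $\mathcal F$, define
$$\mathcal E_F(f)=\sum_{j\ge1}\frac{\|\nabla^jF(f)\|^2}{j!\,N_0^j}.$$

**Lemma A.3.** *Suppose $\mathcal V_L(\pi)\le\varepsilon$ and $\pi(\Omega')\ge1-\varepsilon$. If $\|F\|^2+\mathcal E_F\le M_0^2$ on $\Omega'$, then*
$$\inf_c\mathbb E_\pi[1_{\Omega'}\|F-c\|^2]\le\mathbb E_\pi[1_{\Omega'}\mathcal E_F]+19M_0^2\sqrt\varepsilon .$$

*Proof.* First let $h$ be a statistic of $O_L$ with $\|h\|\le1$. Put $\bar h=\mathbb E_fh$ and $\hat h=\mathbb E[\bar h\mid O_L]$. Let $S$ equal $\bar h$ plus standard Gaussian noise in the span of its finitely many values. Then $I(S;f)\le\frac12\operatorname{Var}\bar h$.

By Hoeffding's lemma, $\log\mathbb E e^{\langle z,S-\mathbb ES\rangle}\le\|z\|^2$. The Donsker–Varadhan inequality therefore gives $I(S;O_L)\ge\frac14\operatorname{Var}\hat h$. It follows that $\operatorname{Var}\hat h\le\frac14\operatorname{Var}\bar h+4\varepsilon$. Also
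$$\operatorname{Var}\bar h=\operatorname{Cov}(h,\hat h)\le\tfrac14\operatorname{Var}h+\operatorname{Var}\hat h .$$
Since $\operatorname{Var}h=\operatorname{Var}\bar h+\mathbb E\operatorname{Var}_fh$, we obtain
$$\operatorname{Var}\bar h\le\tfrac12\mathbb E\operatorname{Var}_fh+8\varepsilon. \tag{A.3}$$

Next let $e$ be an orthonormal basis of the span of $\mathcal F$, and put $U_l=4^LY_le(X_l)$. In these coordinates $U_l$ has mean $f$ and covariance at most $16^L$ times the identity. Let $h$ be the sum over $j\ge0$ of the averages of $\nabla^jF(0)[U_{l_1},\dots,U_{l_j}]/j!$ over distinct indices.

Expanding around $f$ gives the same formula with $\nabla^jF(f)$ and $U_l-f$. The terms of that expansion are orthogonal. Since $\binom Nj\ge N^j/(e^jj!)$, we have $\mathbb E_fh=F(f)$ and $\operatorname{Var}_fh\le\mathcal E_F(f)$.

Project $h$ on the ball of radius $M_1=M_0\varepsilon^{-1/4}$. On $\Omega'$ this does not increase its variance and moves its mean by at most $M_0^2/M_1$. Off $\Omega'$ its variance is at most $M_1^2$. By (A.3), rescaled, the left side of the lemma is at most $\mathbb E_\pi[1_{\Omega'}\mathcal E_F]+17\varepsilon M_1^2+2M_0^4/M_1^2$. ∎

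The next lemma is the only place where the estimator is used. Let $\tau_0=\min\{1/4,1/2-\kappa\}$ and $\Delta=n^{-1/2+\eta}$.

**Lemma A.4.** *Suppose that for every $\mu'\in\mathcal D$ there is an estimator, bounded by one, with mean squared error at most $\Delta^2$ over $\mathcal P_n(\mu')$. Let $\pi$ be stable. Then there are a set $G$ with $\mu(G^c)\le n^{-\eta}$ and a space $\mathcal B$ of functions supported in $G$, with $\dim\mathcal B\le n^{1+4\eta}$, such that*
$$\pi\{d(1_Gf,\mathcal B)>Cn^{-\tau_0+3\eta}\}\le n^{-\eta}.$$

*Proof.* We may assume that $\pi$ charges every point of $\mathcal F$. Let $\bar f=\mathbb E_\pi f$.

**Step 1: the features.** For a measurable set $G$ and $\Omega\subset\mathcal F$, put
$$g_f=1_G(f-\bar f),\qquad\Sigma=\mathbb E_\pi[1_\Omega\,g_f\otimes g_f].$$
For $\lambda>0$ define
$$\Psi(\lambda)=\min_{G,\Omega}\{\Lambda\mu(G^c)+\Lambda\pi(\Omega^c)+\log\det(I+\Sigma/\lambda)\}.$$
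The minimum exists. Indeed, fix $\Omega$ and regard $z_x=(1_\Omega(f)(f-\bar f)(x))_{f\in\mathcal F}$ as an element of $L^2(\pi)$. The finite matrix $\int_Gz_x\otimes z_x\,d\mu$ has the same nonzero eigenvalues as $\Sigma$. When $1_G$ is relaxed to a weight in $[0,1]$, the objective is concave and weak-* continuous. It is therefore minimized at an extreme point, which is an indicator.

At a minimizer, write $\Sigma=\sum_i\sigma_ie_i\otimes e_i$ and set
$$R=\Sigma(\Sigma+\lambda I)^{-1},\qquad d_\lambda=\operatorname{tr}R\le\Psi(\lambda).$$
By concavity, $\log\det(H-H')\le\log\det H-\operatorname{tr}(H^{-1}H')$. Apply this to the deletion of one point of $\Omega$, and then to the deletion of a subset of $G$. Minimality gives
$$\langle g_f,(I-R)g_f\rangle\le\lambda\Lambda\quad(f\in\Omega),\qquad\sum_i\frac{\sigma_i}{\sigma_i+\lambda}e_i(x)^2\le\Lambda\quad(\text{a.e. }x\in G). \tag{A.4}$$

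We have $\Psi(1)\le1$. Keeping $G$ and $\Omega$ fixed shows that $\Psi(\lambda/2)\le\Psi(\lambda)+d_\lambda$. Start at $\lambda=1$ and halve $\lambda$ until $d_\lambda\ge k$ or $\lambda\le n^{-3}$. At that point $\Psi(\lambda)\le Ck\log n$, so $\mu(G^c)$ and $\pi(\Omega^c)$ are at most $n^{-\eta}$.

Let $\mathcal B$ be spanned by $1_G\bar f$ and the $e_i$ with $\sigma_i\ge\lambda$. Its dimension is at most $2d_\lambda+1\le n^{1+4\eta}$. Put $\varrho^2=\lambda\Lambda$. By (A.4), $d(1_Gf,\mathcal B)^2\le2\varrho^2$ on $\Omega$. It remains to bound $\varrho$. If $\lambda\le n^{-3}$ we are done, so assume that $d_\lambda\ge k$.

**Step 2: a bounded perturbation.** Let $\xi=\langle v,f-\bar f\rangle$ with $\|v\|^2\le N_0$. Apply Lemma A.3 with $\Omega'=\mathcal F$ and $F=\xi^l$, for $l\le p$. Here $M_0^2\le CN^p$ and $\sqrt\varepsilon=N^{-p}$, so
$$\operatorname{Var}_\pi(\xi^l)\le C(1+\mathbb E_\pi\xi^{2l-2}).$$
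Since $\mathbb E_\pi\xi=0$ and $(\mathbb E_\pi\xi^l)^2\le\mathbb E_\pi\xi^2\,\mathbb E_\pi\xi^{2l-2}$, induction gives $\mathbb E_\pi\xi^{2l}\le C$. In particular, the covariance operator of $f$ has norm at most $C/N_0$.

By (A.4), $(Rg_f)(x)=\langle v_x,f-\bar f\rangle$ with $\|v_x\|^2\le\Lambda\le n^{-2\eta}N_0$. Hence $\mathbb E_\pi(Rg_f)(x)^{2p}\le Cn^{-4B}$. Write $[\,\cdot\,]$ for truncation to $[-1,1]$. By Markov's inequality, the set
$$\Omega'=\{f:\|Rg_f-[Rg_f]\|^2\le n^{-B}\}$$
has $\pi(\Omega')\ge1-n^{-B}$.

Let $\mu_G=\mu(\cdot\mid G)\in\mathcal D$, and let $\Pi$ subtract the $\mu_G$-mean from a function on $G$. Define
$$w=\min\{1,n^{-\kappa}/\varrho\},\qquad\delta_f=w\Pi(I-R)g_f,\qquad\delta_f^\circ=w\Pi(g_f-[Rg_f]).$$
The function $\delta_f^\circ$ has mean zero and is bounded by $6$. In $L^2(\mu_G)$, it is within $2n^{-B/2}$ of $\delta_f$ for $f\in\Omega'$. By (A.4), its norm is at most $2n^{-\kappa}$ for $f\in\Omega\cap\Omega'$.

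Let $\mathbb H=L^2(\mu_G)^2$, and put $\vartheta_f=(f,\delta_f)$ and $\vartheta_f^\circ=(f,\delta_f^\circ)$. The map $f\mapsto\vartheta_f$ is affine, and its linear part has norm at most $2$.

Let $\nu=\pi(\cdot\mid\Omega\cap\Omega')$, so that $\nu\le2\pi$. Let $\mathsf C$ be the cross-covariance operator of $\delta_f$ and $f$ under $\nu$, acting on $L^2(\mu_G)$. Using $(I-R)\Sigma=\lambda R$, we find
$$\mathsf C=c_1w\,\Pi\{\lambda R-(I-R)\Sigma'\},\qquad1\le c_1\le4 .$$
Here $\Sigma'\succeq0$ accounts for the removal of $\Omega\setminus\Omega'$ and for centering. Its trace is at most $4n^{-B}+\|\mathbb E_\nu g_f\|^2\le4n^{-B}+C/N_0\le1/n$. Therefore
$$\operatorname{tr}\mathsf C\ge c_1w\{\lambda(d_\lambda-1)-1/n\},\qquad\|\mathsf C\|_{HS}\le c_1w\{\lambda\sqrt{d_\lambda}+1/n\}. \tag{A.5}$$

**Step 3: a path of priors.** Let $r$ be the number of monomials $s^lt^{l'}$ with $1\le l+l'\le q$. Consider the power sums
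$$p_{ll'}=\sum_{i=1}^rs_i^lt_i^{l'} .$$
A nonconstant polynomial has a nonzero gradient somewhere. Hence the partial derivatives of the vector of monomials, taken over all points of the plane, span $\mathbb R^r$. The map from $(s_i,t_i)_{i\le r}$ to the power sums is thus a submersion at some point.

It follows that there is a smooth path $(s_i(u),t_i(u))$, $u\in[0,1]$, along which $p_{11}$ has constant slope $c_2>0$ and every other power sum is constant. Rescale the path so that $\sum_i(|s_i|+6|t_i|)\le1/2$ and $\sum_is_if_i\in\Gamma$ whenever all $f_i\in\Gamma$. Assumption 1 makes this possible. The path depends only on $\eta$ and the constant in that assumption.

Let $D_i(u)$ multiply the two components of $\mathbb H$ by $s_i(u)$ and $t_i(u)$. For independent $f_1,\dots,f_r\sim\nu$, put
$$\Theta_u=\sum_iD_i(u)\vartheta_{f_i},\qquad\Theta_u^\circ=\sum_iD_i(u)\vartheta_{f_i}^\circ .$$
Then $\Theta_u^\circ$ is a pair $(\gamma_0,\alpha_0)$ belonging to $\mathcal P_n(\mu_G)$, and $\|\Theta_u-\Theta_u^\circ\|\le n^{-5}$. For $\vartheta=(\gamma,\alpha)$ write $\theta(\vartheta)=\int\gamma\alpha\,d\mu_G$. Since $p_{10}$ and $p_{01}$ are constant,
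$$\mathbb E\,\theta(\Theta_1)-\mathbb E\,\theta(\Theta_0)=c_2\operatorname{tr}\mathsf C. \tag{A.6}$$

**Step 4: the mean of the estimator along the path.** Let $h$ be the assumed estimator for $\mu_G$. Let $Q_0$ be the product of $\mu_G$ and the uniform law on $\{-1,1\}^2$. The mean of $h$ extends to a polynomial of degree at most $n$ on $\mathbb H$,
$$\phi(\gamma,\alpha)=\int h\prod_{l=1}^n\{1+y_l\gamma(x_l)+a_l\alpha(x_l)\}\,dQ_0^n .$$

Suppose $|\gamma|+|\alpha|\le1/2$ and $j\ge1$. Applied to a symmetric tensor of norm one, $\nabla^j\phi$ equals the covariance of $h$ with a degenerate $U$-statistic. That statistic is a sum over ordered $j$-tuples of distinct observations, and its kernel has second moment at most $2^j$. Hence
$$\|\nabla^j\phi\|^2\le j!\,(2n)^j\operatorname{Var}h. \tag{A.7}$$
By Taylor expansion and $|h|\le1$, at all points within distance $1/n$ of such a pair,
$$\|\nabla^j\phi\|^2\le4\,j!\,(4n)^j\qquad(j\ge0). \tag{A.8}$$
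The assumed risk bound at $\Theta_u^\circ$, together with (A.7) and (A.8), gives
$$|\phi(\Theta_u)-\theta(\Theta_u)|\le2\Delta,\qquad\|\nabla^2\phi(\Theta_u)\|\le Cn\Delta. \tag{A.9}$$

Fix $i$ and $u$. Let $F(f)$ be the expectation of $\nabla\phi(\Theta_u)$ over the other $r-1$ draws, with $f_i=f$. This is a polynomial in $f$. By (A.8), on all of $\Omega'$,
$$\|\nabla^jF\|^2\le4(j+1)!\,(4n)^{j+1}.$$

Choose a polynomial $Q$ of degree less than $q$ with $\mathbb E_\nu\nabla^jQ=\mathbb E_\nu\nabla^jF$ for all $j<q$. These equations are triangular. Since $\|f\|\le1$, their solution satisfies $\|\nabla^jQ\|^2\le Cn^q$ on $\mathcal F$. Put
$$a_j=\mathbb E_\pi[1_{\Omega'}\|\nabla^j(F-Q)\|^2].$$
For $j\ge q$ we have $a_j\le4(j+1)!(4n)^{j+1}$.

For $j<q$, the function $\nabla^j(F-Q)$ has mean zero under $\nu\le2\pi1_{\Omega'}$. Hence $a_j\le6\inf_c\mathbb E_\pi[1_{\Omega'}\|\nabla^j(F-Q)-c\|^2]$. Lemma A.3, with $\varepsilon=n^{-B}$ and $M_0^2\le Cn^q$, now yields
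$$a_j\le6\sum_{l\ge1}\frac{a_{j+l}}{l!\,N_0^l}+Cn^{q-B/2}.$$
The terms with $j+l\ge q$ sum to at most $Cn^{q+1}N_0^{j-q}$. The last term is smaller than this, by the choice of $B$. Downward induction gives $a_j\le Cn^{q+1}N_0^{j-q}$. In particular,
$$a_0\le Cn(n/N_0)^q\le Cn^{-6}.$$

Let $\mathsf K_j$ be the $j$th cumulant tensor of $\vartheta_f$ under $\nu$. For a bounded random pair $(\xi,f)$ and a polynomial $Q$,
$$\mathbb E[\xi Q(f)]=\sum_{j\ge0}\frac1{j!}\big\langle\operatorname{cum}(\xi,f,\dots,f),\mathbb E\nabla^jQ(f)\big\rangle,$$
where $f$ appears $j$ times in the cumulant. This follows by differentiating the joint moment generating function.

Let a dot denote differentiation in $u$. Apply the identity to the coordinates of $\dot D_i\vartheta_f$ and $Q$, and use the bound on $a_0$. We obtain
$$\mathbb E\langle\nabla\phi(\Theta_u),\dot D_i\vartheta_{f_i}\rangle=\sum_{j=1}^q\frac{\langle\mathbb E\nabla^j\phi(\Theta_u),(\dot D_i\otimes D_i^{\otimes(j-1)})\mathsf K_j\rangle}{(j-1)!}+O(n^{-3}).$$
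Sum over $i$ and use the symmetry of the tensors:
$$\frac d{du}\mathbb E\phi(\Theta_u)=\sum_{j=1}^q\frac1{j!}\Big\langle\mathbb E\nabla^j\phi(\Theta_u),\frac d{du}\sum_iD_i^{\otimes j}\mathsf K_j\Big\rangle+O(n^{-3}).$$

The operator $\sum_iD_i^{\otimes j}$ multiplies each block of $\mathsf K_j$ by a power sum, and only $p_{11}$ varies. So only the two cross-covariance blocks of $\mathsf K_2$ contribute. By (A.9), the derivative is at most $Cn\Delta\|\mathsf C\|_{HS}+Cn^{-3}$ in absolute value. Integrating and comparing with (A.6) and (A.9) gives
$$|\operatorname{tr}\mathsf C|\le C\Delta\,(1+n\|\mathsf C\|_{HS}). \tag{A.10}$$

**Step 5: conclusion.** Since $d_\lambda\ge k$, we have $n\Delta/\sqrt{d_\lambda}\le n^{-\eta/2}$. Inserting (A.5) in (A.10) therefore gives $w\lambda d_\lambda\le C\Delta$. Multiplying by $\Lambda/k=n^{2\eta}$,
$$\min\{\varrho^2,\,n^{-\kappa}\varrho\}=w\lambda\Lambda\le Cn^{-1/2+3\eta}.$$
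Thus $\varrho\le Cn^{-\tau_0+3\eta}$. ∎

### Proof of Theorem 2.2

Suppose the conclusion fails for every $\epsilon>0$. We show that $\tau(\Gamma)\ge\tau_0$.

Split a sample into $\lceil50\log n\rceil$ equal batches. On each batch, apply an estimator that has error probability below $1/3$ with $\epsilon=\eta/2$. Take the median and truncate it to $[-1,1]$. By Hoeffding's inequality, the hypothesis of Lemma A.4 holds for all large $n$.

Let $\mathcal F$ be a finite $n^{-3}$-net of $\Gamma$ in $L^2(\mu)$. Given a prior on $\mathcal F$, compute $S^*$ from Lemma A.2. If $\pi_{S^*}$ is stable, return the pair $(G,\mathcal B)$ of Lemma A.4. Otherwise return the whole regressor space and $\{0\}$. The prior probability that the distance bound of Lemma A.4 fails is at most $2n^{-\eta}$.

Since $\mathcal F$ is finite, the minimax theorem gives a finite mixture of such rules whose failure probability is at most $3n^{-\eta}$ at every $f\in\mathcal F$. The rules use only outcomes randomized to $\pm1$. Replacing $\gamma_0$ by its nearest point in $\mathcal F$ therefore changes the law of their input by at most $1/n$ in total variation.

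As $\eta$ is arbitrary, we have proved the following. For every $0<\tau<\tau_0$ there is $\zeta>0$ such that, for all large $n$ and all $\mu\in\mathcal D$, some rule based on $n$ observations returns $(G,\mathcal B)$ with
$$\mu(G^c)\le n^{-\zeta},\qquad\dim\mathcal B\le n,\qquad\sup_{\gamma_0\in\Gamma}\Pr\{d(1_G\gamma_0,\mathcal B)>n^{-\tau}\}\le n^{-\zeta}.$$

It remains to cover $G^c$. Split the sample into $r_1=\lceil2/\zeta\rceil$ batches, and let $H_1$ be the whole regressor space. In round $j$, stop if $h_j=\mu(H_j)\le n^{-1/2}$. Otherwise, with probability tending to one, batch $j$ has at least $n_j=\lfloor h_jn/(2r_1)\rfloor$ observations in $H_j$. Apply the rule to $n_j$ of them, with regressor law $\mu(\cdot\mid H_j)$. Call its output $(G_j,\mathcal B_j)$, and put $H_{j+1}=H_j\setminus G_j$.

Then $h_{j+1}\le h_jn^{-\zeta/3}$, so $r_1$ rounds suffice. With probability tending to one, round $j$ contributes squared error at most $h_jn_j^{-2\tau}\le Cn^{-2\tau}$ in $L^2(\mu)$. The final uncovered set contributes at most $n^{-1/2}\le n^{-2\tau}$. The sum of the $\mathcal B_j$ has dimension at most $n$. Hence $\tau(\Gamma)\ge\tau$, and so $\tau(\Gamma)\ge\tau_0$. ∎

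### Proofs of Corollaries 2.3 and 2.4

In Corollary 2.3, (a) implies (b) directly. Theorem 2.2 shows that (b) implies (c), and Theorem 2.1 shows that (c) implies (a).

For Corollary 2.4, generate treatment data from a law in $\mathcal P_n(\mu)$ as follows. With probability $1/2$, take the next observation and report its outcome with $D=1$ and $Z=X$. Otherwise draw observations until $A=1$, and report $Y=0$, $D=0$ and $Z=X$. With probability tending to one, $n$ observations yield $\lfloor n/3\rfloor$ reports.

The law of $Z$ has density $1+\alpha_0/2$ with respect to $\mu$, and $e_0=1/(2+\alpha_0)$. The reports thus follow the stated model, with average treatment effect $\int\gamma_0\,d\mu+\theta_0/2$. The mean of the original outcomes estimates $\int\gamma_0\,d\mu$ with error $O_p(n^{-1/2})$. An estimator of the treatment effect therefore gives an estimator of $\theta_0$, and Theorem 2.2 applies. ∎

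### Proof of Theorem 3.1

Choose $\tau'$ with $\tau<\tau'<\min\{\tau(\Gamma),1/2\}$. Choose $0<\eta<\tau$ with $(1-4\eta)\tau'\ge\tau$, and let $n_0=\lceil n^{1-4\eta}\rceil$.

We first construct a smoother with bounded leverage. Let $H_1$ be the whole regressor space. In round $j$, stop if $h_j=\mu(H_j)\le n_0^{-2\tau'}$. Otherwise take $2n_0$ fresh observations. With probability tending to one, at least $\lfloor h_jn_0\rfloor$ lie in $H_j$. Use that many to learn features for each coordinate of $\gamma_0$ under $\mu(\cdot\mid H_j)$.

Extend these features by zero, and let $\Pi_j$ be the $L^2(\mu)$ projection on their span. Its kernel satisfies $\int\Pi_j(x,x)\,d\mu\le Jh_jn_0$. Put
$$H_{j+1}=\{x\in H_j:\Pi_j(x,x)>n^{1-3\eta}\}.$$
Then $h_{j+1}\le Ch_jn^{-\eta}$, so the number of rounds is bounded. Let $V=\sum_j1_{H_j\setminus H_{j+1}}\Pi_j$ and $\bar\gamma=V\gamma_0$. With probability tending to one,
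$$\|V\|_{op}\le C,\qquad\int V(x,x')^2\,d\mu(x')\le n^{1-3\eta}\ \text{ for all }x,\qquad\|\bar\gamma-\gamma_0\|^2\le Cn^{-2\tau}.$$
Condition on such a $V$.

Call an average of $V(\cdot,X_i)Y_i$ over $n_1=\lceil n^{1-\eta}\rceil$ fresh observations a *copy*. At each $x$, a copy has mean $\bar\gamma(x)$ and variance at most $Jn^{-2\eta}$. Fix an integer $q\ge1/\eta$. Let $\gamma^0(x)$ be the coordinatewise median of $2q+1$ copies. By Chebyshev's inequality, each coordinate deviates from that of $\bar\gamma(x)$ by more than $tn^{-\eta}$ with probability at most $Ct^{-2q-2}$. Hence
$$\mathbb E|\gamma^0(x)-\bar\gamma(x)|^{2j}\le Cn^{-2\eta j}\qquad(j\le q).$$

Take further independent copies $\gamma^1,\dots,\gamma^{q-1}$, and set $e_l=\gamma^l-\gamma^0$. Define
$$\hat\Xi(x,y)=\sum_{j=0}^{q-1}\frac1{j!}\nabla_u^j\Xi(\gamma^0(x),y)[e_1(x),\dots,e_j(x)].$$
Let $\hat\theta$ average $\hat\Xi(X_i,Y_i)$ over the remaining $n-o(n)$ observations.

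All $u$-derivatives of $\Xi$ are bounded for $y\in[-1,1]^J$, and the $e_l$ are independent given $\gamma^0$. Thus $\hat\Xi(X,Y)$ converges in mean square to $\Xi(\gamma_0(X),Y)$. Since $\hat\Xi$ is affine in $y$, it suffices to show that
$$U=\int\hat\Xi(x,\gamma_0(x))\,d\mu=\theta_0+O_p(n^{-2\tau})+o_p(n^{-1/2}).$$

Given $\gamma^0$, the mean of the integrand is the Taylor polynomial of $\Xi(\cdot,\gamma_0)$ about $\gamma^0$, evaluated at $\bar\gamma$. Also $\Xi(\bar\gamma,\gamma_0)=\Phi(\gamma_0)+O(|\bar\gamma-\gamma_0|^2)$. Therefore
$$\mathbb E\big|\mathbb E[U\mid\gamma^0]-\theta_0\big|\le C(n^{-\eta q}+n^{-2\tau}).$$

Finally, $U$ is affine in each $\gamma^l$, $l\ge1$, with some coefficient function $c_l$. Every term of $c_l$ contains either another factor $e_{l'}$ or the factor
$$\nabla_u\Xi(\gamma^0,\gamma_0)=\nabla^2\Phi(\gamma^0)(\gamma_0-\gamma^0).$$
So $\mathbb E\|c_l\|^2\le Cn^{-2\eta}$. Given the other copies, the variance of $\langle c_l,\gamma^l\rangle$ is at most $C\|V\|_{op}^2\|c_l\|^2/n_1$. The Efron–Stein inequality gives $\mathbb E\operatorname{Var}(U\mid\gamma^0)\le Cn^{-1-\eta}$. ∎

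Corollary 3.2 follows because Theorem 2.2 gives $\tau(\Gamma)\ge1/4$.
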